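\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,allcolors=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Null coordinates at the optimal regularity]{Null coordinates for quasi-periodic $(1+1)$-dimensional wave operators at the optimal regularity}
\author{Claude}
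\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g=-A\,dt^2+A^{-1}dx^2$ be a Lorentzian metric on the cylinder, where $A=\cA(\omega t,x)$ and $\omega\in\R^\nu$. Chatzikaleas and Smulevici constructed quasi-periodic null coordinates for most $\omega$ when $\cA-1$ is small in $H^{s_1}(\T^{\nu+1})$, for some $s_1>(5\nu+27)/2$. We prove that any $s_1>(\nu+1)/2$ suffices. This is half the number of derivatives that KAM theory uses for a prescribed diophantine vector. The tame estimates lose $s_1-1$ derivatives, and the measure of the excluded frequencies is linear in the size of the perturbation. The threshold, the limiting loss $(\nu-1)/2$ and the measure bound are all optimal. In particular, for every $s<(\nu+1)/2$, there are smooth metrics arbitrarily $C^s$-close to the flat one that have such coordinates only for a set of frequencies of arbitrarily small measure.
\end{abstract}

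\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
We are interested in the principal part of the Klein-Gordon equation
\begin{equation}\label{eq:KG}
\partial_t^2\psi-\partial_x^2\psi+\mathtt m\psi+B^{xx}\partial_x^2\psi+B^x\partial_x\psi+B^t\partial_t\psi+B\psi=0,\qquad x\in\mathbb S^1:=\R/2\pi\Z .
\end{equation}
The coefficients are smooth and \emph{quasi-periodic}: each is obtained by evaluating a function on $\T^{\nu+1}$ at $(\omega t,x)$, for a frequency vector $\omega\in\R^\nu$. Berti, Feola, Procesi and Terracina \cite{BFPT} reduced \eqref{eq:KG} to constant coefficients when $\mathtt m>0$, $B^t=0$ and the other coefficients are small and have suitable parities. Chatzikaleas and Smulevici \cite{CS} then showed that the perturbation of maximal order can be removed by a change of coordinates in space-time. Both works rely on the theorem of Feola, Giuliani, Montalto and Procesi \cite{FGMP} on the straightening of vector fields on $\T^{\nu+1}$, and both require smallness in a high Sobolev norm.

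The regularity needed for straightening has been studied since Moser \cite{Moser}; see \cite{FGMP} for the history and \cite{AS} for a paradifferential approach. If the frequency of the straightened field is prescribed and diophantine with exponent $\iota\ge\nu$, the natural threshold is $\iota+1\ge \nu+1$ derivatives. For $\iota=\nu$, Paulusch \cite{Pau} recently reached the class $C^{\nu+1}$ with Dini continuous top derivatives. In reducibility problems, however, one only needs a conclusion for \emph{most} $\omega$. We determine the threshold for this problem and find that it equals $(\nu+1)/2$.

\subsection{Null coordinates and the main theorems}
With $A^2=1-B^{xx}$, the principal part of \eqref{eq:KG} is a multiple of that of the wave operator $\square_g=-\partial_t A^{-1}\partial_t+\partial_xA\partial_x$ of the metric
\begin{equation}\label{eq:metric}
g=-A\,dt^2+A^{-1}dx^2,\qquad A(t,x)=\cA(\omega t,x)>0 .
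\end{equation}
Null coordinates are solutions of $\partial_tu+A\partial_xu=0$ and $\partial_tv-A\partial_xv=0$. Following \cite{CS}, we look for them in the form
\[
u=\rho_+t-x+U,\qquad v=\rho_-t+x+V,\qquad U=\cU(\omega t,x),\quad V=\cV(\omega t,x),
\]
with constants $\rho_\pm$. This leads to two equations on $\T^{\nu+1}$:
\begin{align}
\omega\cdot\partial_\varphi\cU+\rho_+&=\cA\,(1-\partial_x\cU),\label{eq:U}\\
\omega\cdot\partial_\varphi\cV+\rho_-&=\cA\,(1+\partial_x\cV).\label{eq:V}
\end{align}
We write $\|\cdot\|_s$ for the norm of $H^s(\T^{\nu+1})$.

\begin{theorem}[Main theorem]\label{th:main}
Let $\nu\ge1$, let $\cO_0\subset\R^\nu$ be compact, and fix
\[
s_1>\frac{\nu+1}{2},\qquad \mu:=s_1-1 .
\]
There exists $\eta_\star>0$ with the following property. Let $\gamma\in(0,1)$ and let $\cA:\T^{\nu+1}\to\R$ be smooth, with
\begin{equation}\label{eq:small}
\delta:=\gamma^{-1}\|\cA-1\|_{s_1}\le\eta_\star .
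\end{equation}
Then there are a Borel set $\cO_\infty\subset\cO_0$ and Lipschitz functions $\rho_\pm:\cO_0\to\R$ with
\[
|\cO_0\setminus\cO_\infty|\lesssim\gamma,\qquad \sup|\rho_\pm-1|+\gamma\operatorname{Lip}\rho_\pm\lesssim\gamma\delta,
\]
such that, for every $\omega\in\cO_\infty$, equations \eqref{eq:U}--\eqref{eq:V} have smooth solutions satisfying
\begin{equation}\label{es:UV}
\|\cU\|_{C^s}+\|\cV\|_{C^s}\lesssim_s\gamma^{-1}\|\cA-1\|_{s+\mu}\qquad\text{for all integers }s\ge1 .
\end{equation}
The map
\[
\mathcal C_\omega:(t,x)\mapsto(\tau,R):=\Big(t+\frac{U+V}{\rho_++\rho_-},\ x+\frac{\rho_+V-\rho_-U}{\rho_++\rho_-}\Big)
\]
is a diffeomorphism of $\R\times\mathbb S^1$, and in these coordinates
\begin{equation}\label{eq:newmetric}
g=\Omega^2\,(dR-\rho_+d\tau)(dR+\rho_-d\tau).
\end{equation}
Moreover, the following hold for all integers $s\ge1$.
\begin{itemize}
\item (Tameness) If $H=\mathcal H(\omega t,x)$, then $H\circ\mathcal C_\omega^{-1}=\widetilde{\mathcal H}(\omega\tau,R)$, where
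\[
\|\widetilde{\mathcal H}\|_s\lesssim_s\|\mathcal H\|_s+\gamma^{-1}\|\cA-1\|_{s+\mu}\|\mathcal H\|_1 .
\]
\item (Conformal factor) $\Omega=\mathfrak O(\omega\tau,R)$, where $\|\mathfrak O^2-1\|_s\lesssim_s\gamma^{-1}\|\cA-1\|_{s+\mu+1}$.
\item (Parity and reversibility) If $\cA$ is even in $x$, respectively in $\varphi$, then $\rho_+(\omega)=\rho_-(\omega)$ and $\mathcal C_\omega$ commutes with the reflection of space, respectively of time.
\end{itemize}
The number $\eta_\star$ and the implicit constants depend only on $\nu$, $s_1$, $\cO_0$ and, where indicated, $s$.
\end{theorem}

\noindent
Say that $\omega$ is \emph{admissible} for $\cA$ if \eqref{eq:U} has a solution with $\rho_+\in\R$, $\cU\in C^1(\T^{\nu+1})$ and $\partial_x\cU<1$. This is the least one needs for $u$ to be a coordinate.

\begin{theorem}[Optimality]\label{th:sharp}
Let $\nu\ge1$, let $\cO_0\subset\R^\nu$ be compact and let $\epsilon>0$.
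\begin{enumerate}
\item (Threshold) If $0\le s<(\nu+1)/2$, there is a smooth $\cA>0$ with $\|\cA-1\|_{C^s}+\|\cA-1\|_s\le\epsilon$ for which the set of admissible $\omega\in\cO_0$ has measure at most $\epsilon$.
\item (Loss of derivatives) Let $s\ge1$, $\mu'<(\nu-1)/2$ and $C_0>0$. There is a trigonometric polynomial $p$, even in $\varphi$ and in $x$, such that the following holds for $\cA=1+ap$ and all small $a>0$. The set of $\omega\in\cO_0$ for which \eqref{eq:U} has a solution with $\|\cU\|_s\le C_0\|\cA-1\|_{s+\mu'}$ has measure at most $\epsilon$.
\item (Measure) If $\cA=1+a\cos(x-\varphi_1)$ with $0<a<1$, no $\omega$ with $|\omega_1-1|<a$ is admissible.
\end{enumerate}
\end{theorem}

\begin{remark}
When $\rho_+=\rho_-=\alpha^{-1}$, \eqref{eq:newmetric} is the normal form of \cite[Theorem 1.1]{CS}. That theorem assumes smallness at some $s_1>(5\nu+27)/2$. It loses $2\nu+10$ derivatives in the $H^s$ estimate of $\cU,\cV$ and more than $(5\nu+27)/2$ in the composition estimate. Here both losses can be taken arbitrarily close to $(\nu-1)/2$, and \eqref{es:UV} controls the stronger $C^s$ norm.
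\end{remark}

\begin{remark}
Theorem \ref{th:main} is also false for $s_1=(\nu+1)/2$. Indeed, \eqref{eq:U} and \eqref{es:UV} with $s=1$ give $\|\cA-1\|_{L^\infty}\lesssim\delta$ for small $\delta$, whereas $H^{(\nu+1)/2}$ does not embed in $L^\infty$. Hence the theorem holds exactly in the stated range. At the endpoint we do not prove the stronger failure described in Theorem \ref{th:sharp}(1).
\end{remark}

\begin{remark}
The choice $\gamma=\|\cA-1\|_{s_1}/\eta_\star$ excludes a set of measure $O(\|\cA-1\|_{s_1})$, which matches Theorem \ref{th:sharp}(3). Unlike the set in \cite{CS}, our $\cO_\infty$ is not defined by diophantine conditions alone. There is one further condition for each dyadic block of $\cA$.
\end{remark}

\subsection{Applications to wave and Klein-Gordon equations}

\begin{cor}\label{cor:wave}
Assume that $A=\sqrt{1-B^{xx}}$ satisfies the hypotheses of Theorem \ref{th:main}, and let $\omega\in\cO_\infty$. Then $\mathcal C_\omega$ transforms \eqref{eq:KG}, up to a positive factor, into an equation with smooth quasi-periodic coefficients and principal part $(\partial_\tau+\rho_+\partial_R)(\partial_\tau-\rho_-\partial_R)$. Moreover, the gradient of any smooth solution of $\square_g\psi=0$ is quasi-periodic in time, and
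\[
\sup_{t\in\R}\|\partial_{t,x}\psi(t)\|_{L^2(\mathbb S^1)}\le(1+C\delta)\|\partial_{t,x}\psi(0)\|_{L^2(\mathbb S^1)} .
\]
\end{cor}

\subsection{Overview of the paper}
We add the dyadic blocks of $\cA-1$ one at a time, as in the analytic smoothing method \cite{Moser,Sal}. The usual count of derivatives allows the whole $L^2$ mass of a block to sit on its worst small divisor. For a fixed function this happens only for rare $\omega$. The difficulty is that each block must be read in the coordinates built from the previous ones, and these coordinates depend on $\omega$ very irregularly.

Section \ref{se:preli} introduces norms that measure the mass near the small divisors. In Section \ref{se:straight} we prove a KAM theorem in these norms (Proposition \ref{prop:kam}). We then show that, for most $\omega$, the transported blocks satisfy its hypothesis (Proposition \ref{prop:av}). These two propositions are the new ingredients. The norms are modelled on those of Bourgain \cite{Bou}, and Proposition \ref{prop:av} is close in spirit to velocity averaging \cite{GLPS}. Section \ref{se:null} passes from vector fields to null coordinates by the construction of \cite{CS}. Section \ref{se:sharp} proves Theorem \ref{th:sharp}.

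\section{Preliminaries}\label{se:preli}

\subsection{Notations and function spaces}
Put $n=\nu+1$ and $\theta=(\varphi,x)\in\T^n$. For $k=(k',k_n)\in\Z^\nu\times\Z$, let $|k|$ be the $\ell^1$ norm. The measure on $\T^n$ is normalized, $\langle F\rangle$ is the mean of $F$, and $\|F\|_s^2=\sum_k\max(1,|k|)^{2s}|\hat F_k|^2$.

Let $\T_r=\{\theta:|\operatorname{Im}\theta|_\infty<r\}$. We write $|F|_r$ and $|\partial F|_r$ for the suprema of $|F|$ and $\sum_i|\partial_iF|$ on $\T_r$. By Parseval's identity,
\begin{equation}\label{eq:pars}
\sum_k e^{2r|k|}|\hat F_k|^2\le2^n|F|_r^2 .
\end{equation}
All vector fields and changes of variables are real for real arguments.

We fix a closed ball $\mathbb B\subset\R^\nu$ centred at $0$ with $\cO_0\subset\frac12\mathbb B$. We also fix $\kappa\in(0,\frac12]$ such that
\begin{equation}\label{eq:kappa}
(2\nu+6)\kappa\le s_1-\tfrac n2,\qquad\text{and set}\quad \iota:=\nu+\kappa .
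\end{equation}
Until Section \ref{se:sharp}, constants $c,C$ depend only on $\nu,s_1,\kappa,\mathbb B$.

\subsection{Diffeomorphisms of the torus}
For a function $h$ on $\T^n$, set
\[
K_h(\varphi,x)=(\varphi,x+h(\varphi,x)),\qquad K_h^*F=\frac{F\circ K_h}{1+\partial_xh}.
\]
Thus $(K_h^*F)\partial_x$ is the pull-back of $F\partial_x$. Suppose that $|\partial h|_r\le\frac12$. Then $K_h(\T_{r'})\subset\T_{2r'}$ for $r'\le r$. By the contraction principle, $K_h^{-1}=K_\beta$ extends holomorphically to $\T_{r/4}$, and
\begin{equation}\label{eq:inv}
K_\beta(\T_{r/4})\subset\T_{r/2},\qquad |\partial\beta|_{r/4}\le2|\partial h|_r .
\end{equation}
We say that $K_h$ \emph{straightens} $\omega\cdot\partial_\varphi+\cB\partial_x$ \emph{with speed} $\rho$ if it pulls this field back to $\omega\cdot\partial_\varphi+\rho\partial_x$. Equivalently,
\begin{equation}\label{eq:beta}
\omega\cdot\partial_\varphi\beta+\cB\,(1+\partial_x\beta)=\rho .
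\end{equation}

\begin{lemma}\label{lem:lip}
If $(\omega,\beta,\rho)$ and $(\omega',\beta',\rho')$ are $C^1$ solutions of \eqref{eq:beta} with the same $\cB$, then $|\rho-\rho'|\le\|\partial_\varphi\beta\|_{L^\infty}|\omega-\omega'|$.
\end{lemma}
\begin{proof}
At a critical point of $\beta-\beta'$, the two equations give $\rho-\rho'=(\omega-\omega')\cdot\partial_\varphi\beta$.
\end{proof}

\noindent
We also use the following standard fact, see \cite[Lemma A.3]{FGMP}.

\begin{lemma}\label{lem:diff}
Let $p\in C^\infty(\T^n,\R^n)$ with $\|p\|_{C^1}\le\frac12$. Then $\Psi=\mathrm{Id}+p$ is a diffeomorphism and, for all integers $s\ge1$,
\[
\|\mathcal H\circ\Psi^{\pm1}\|_s\lesssim_s\|\mathcal H\|_s+\|p\|_{C^s}\|\mathcal H\|_1 .
\]
\end{lemma}

\subsection{Norms adapted to a diophantine vector}
For $\varpi\in\mathbb B$ we always write $\xi=(\varpi,1)$. Let
\[
\mathcal D=\{\varpi\in\mathbb B:\ |\xi\cdot k|\ge\gamma|k|^{-\nu-\kappa/2}\ \text{ for all }k\ne0\}.
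\]
Each $k'\ne0$ excludes $O(|k'|)$ slabs of width $O(\gamma|k'|^{-\nu-1-\kappa/2})$, so $|\mathbb B\setminus\mathcal D|\le C\gamma$.

Given $\varpi\in\mathcal D$ and a \emph{scale} $\sigma\in(0,1]$, define
\[
m(k)=|\xi\cdot k|+\gamma\sigma^\iota,\qquad
[F]^\pm_{\sigma,r}=\gamma^{-1/2}\sigma^{-1-\iota/2}\Big(\sum_k m(k)^{\pm1}e^{2r|k|}|\hat F_k|^2\Big)^{1/2}.
\]
We omit $\sigma$ when it is fixed. Directly from the definition,
\begin{gather}
|\langle F\rangle|\le\gamma\sigma^{1+\iota}[F]^-_r\le\Big(\sum_ke^{2r|k|}|\hat F_k|^2\Big)^{1/2}\le C|F|_r,\label{eq:crude}\\
[h]^+_{\sigma',r}\le(\sigma/\sigma')^{1+\iota/2}[h]^+_{\sigma,r}\qquad\text{for }\sigma'\le\sigma.\label{eq:scale}
\end{gather}
For $k\neq0$ we have $m(k)\le(1+\sigma^\iota|k|^\iota)|\xi\cdot k|$. Hence, if $\langle G\rangle=0$, the solution of $\xi\cdot\partial h=G$ with zero mean satisfies
\begin{equation}\label{eq:cohom}
[h]^+_{r-d}\le C(\sigma/d)^\iota[G]^-_r,\qquad0<d\le\min(\sigma,r).
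\end{equation}

\begin{lemma}\label{lem:comp}
There is a constant $C_1$ with the following property. Let $0<d\le\sigma$ and $d<r$, and suppose that
\[
\vartheta:=C_1(\sigma/d)^{1+\iota/2}[h]^+_r\le\tfrac12 .
\]
Then $|h|_{r-d}\le\vartheta d$ and $|\partial h|_{r-d}\le\vartheta$. Moreover, for either sign,
\[
[F\circ K_h-F]^\pm_{r-d}\le2\vartheta[F]^\pm_r,\qquad
\big[(1+\partial_xh)^{-1}F\big]^\pm_{r-d}\le(1+2\vartheta)[F]^\pm_{r-d}.
\]
\end{lemma}

\begin{proof}
We start with the spacing argument of R\"ussmann \cite{Rus}. Fix $k$ and $N\ge1$. There are at most $(3N)^n$ numbers $\xi\cdot(k+l)$ with $|l|\le N$, and they are $\gamma(2N)^{-\nu-\kappa/2}$-separated. Ordering them on each side of $0$ gives
\[
\sum_{|l|\le N}\frac1{m(k+l)}\le\frac2{\gamma\sigma^{\iota}}+\frac C\gamma N^{\nu+\kappa/2}\log(3N)\le \frac C\gamma(\sigma^{-\iota}+N^\iota).
\]
Taking $N=2^p/d$ and summing over $p\ge0$, we obtain
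\begin{equation}\label{eq:S}
S:=\sup_k\sum_l\frac{e^{-d|l|}}{m(k+l)}\le C\gamma^{-1}d^{-\iota}.
\end{equation}

Next we prove the product estimate
\begin{equation}\label{eq:prod}
[GF]^\pm_{r'}\le C\sigma(\sigma/d)^{\iota/2}\,[G]^+_{r'+d/2}\,[F]^\pm_{r'},\qquad r'\ge0 .
\end{equation}
Put $a_k=m(k)^{\pm1/2}e^{r'|k|}|\hat F_k|$ and $b_l=m(l)^{1/2}e^{(r'+d/2)|l|}|\hat G_l|$. Since $m^{1/2}$ is even and subadditive,
\[
\Big(\frac{m(k+l)}{m(k)}\Big)^{\pm1/2}m(l)^{-1/2}\le m(l)^{-1/2}+m(k+l)^{-1/2}+m(k)^{-1/2}.
\]
By duality, it suffices to estimate, for a nonnegative sequence $y\in\ell^2$,
\[
\sum_{k,l}a_kb_ly_{k+l}\,e^{-d|l|/2}\big(m(l)^{-1/2}+m(k+l)^{-1/2}+m(k)^{-1/2}\big).
\]
Apply the Cauchy--Schwarz inequality in $(k,l)$, separating the factor $b_ly_{k+l}$ in the first two terms and the factor $a_kb_l$ in the third. Each term is then at most $S^{1/2}\|a\|_{\ell^2}\|b\|_{\ell^2}\|y\|_{\ell^2}$. With \eqref{eq:S}, this proves \eqref{eq:prod}. Similarly,
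\[
|G|_{r'}\le S^{1/2}\|b\|_{\ell^2}\le C\sigma(\sigma/d)^{\iota/2}[G]^+_{r'+d/2}.
\]

Take $r'=r-d$ and note that $[\partial_ih]^+_{r-d/2}\le2d^{-1}[h]^+_r$. For large $C_1$, we obtain the two sup norm bounds. We also find that multiplication by $h/d$ and by $\partial_xh$ has operator norm at most $\vartheta$ for $[\,\cdot\,]^\pm_{r-d}$. The remaining claims follow from the Neumann series and from the Taylor series $F\circ K_h=\sum_p h^p\partial_x^pF/p!$, because $[\partial_x^pF]^\pm_{r-d}\le p!\,d^{-p}[F]^\pm_r$.
\end{proof}

\section{Straightening of the null vector fields}\label{se:straight}

\subsection{A KAM theorem in the adapted norms}

\begin{prop}\label{prop:kam}
Let $\varpi\in\mathcal D$ and $\sigma\in(0,1]$. Let $F,b$ be analytic on $\T_\sigma$, with $|b-1|_\sigma\le\frac14$ and $e_0:=[F]^-_{\sigma,\sigma}\le c$, where $c$ is small enough. Then there are $\zeta\in\R$ and $h$ such that $K_h$ straightens $\xi\cdot\partial+(F+\zeta b)\partial_x$ with speed $1$, and
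\[
|\zeta|+[h]^+_{\sigma,3\sigma/4}+\sigma^{-1}|h|_{\sigma/2}+|\partial h|_{\sigma/2}\le Ce_0 .
\]
\end{prop}

\begin{proof}
Let $r_0=\sigma$, $d_p=2^{-p-5}\sigma$ and $r_{p+1}=r_p-2d_p$, so that $r_p\downarrow7\sigma/8$. Start from $(F_0,b_0)=(F,b)$. Given $(F_p,b_p)$ with $|b_p-1|_{r_p}\le\frac12$, put
\[
e_p=[F_p]^-_{r_p},\qquad\zeta_p=-\langle F_p\rangle/\langle b_p\rangle,\qquad G_p=F_p+\zeta_pb_p .
\]
By \eqref{eq:crude}, $|\zeta_p|\le2\gamma\sigma^{1+\iota}e_p$ and $[G_p]^-_{r_p}\le Ce_p$. Let $h_p$ be the solution of $\xi\cdot\partial h_p=G_p$ with zero mean. For every $\zeta\in\R$, the map $K_{h_p}$ pulls $\xi\cdot\partial+(F_p+\zeta b_p)\partial_x$ back to $\xi\cdot\partial+(F_{p+1}+(\zeta-\zeta_p)b_{p+1})\partial_x$, where
\[
F_{p+1}=\frac{G_p\circ K_{h_p}-G_p}{1+\partial_xh_p},\qquad b_{p+1}=K_{h_p}^*b_p .
\]
By \eqref{eq:cohom}, $[h_p]^+_{r_p-d_p}\le C^{p+1}e_p$. Apply Lemma \ref{lem:comp} with $r=r_p-d_p$ and $d=d_p$. Its parameter satisfies $\vartheta_p\le C^{p+1}e_p$, and as long as $\vartheta_p\le\frac12$ we get
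\[
e_{p+1}\le C^{p+1}e_p^2,\qquad|b_{p+1}-1|_{r_{p+1}}\le|b_p-1|_{r_p}+3\vartheta_p .
\]
For small $e_0$ the iteration therefore continues indefinitely, and
\[
\sum_p\big(\vartheta_p+|\zeta_p|+[h_p]^+_{r_{p+1}}\big)\le Ce_0 .
\]
Write $K_{h_0}\circ\dots\circ K_{h_p}=K_{\bar h_p}$, so that $\bar h_p=h_p+\bar h_{p-1}\circ K_{h_p}$. Lemma \ref{lem:comp} gives
\[
[\bar h_p-\bar h_{p-1}]^+_{r_{p+1}}\le[h_p]^+_{r_{p+1}}+2\vartheta_p[\bar h_{p-1}]^+_{r_p}.
\]
Hence $\bar h_p$ converges to some $h$ with $[h]^+_{7\sigma/8}\le Ce_0$. With $\zeta=\sum_p\zeta_p$, the conjugacy passes to the limit. The sup norm bounds follow from Lemma \ref{lem:comp} with $r=3\sigma/4$ and $d=\sigma/4$.
\end{proof}

\subsection{Averaging over the frequencies}
The next proposition shows that a block of frequency $N$ rarely concentrates on the small divisors of a flow that varies at a lower frequency $M$. Apart from measurability, nothing is assumed about the dependence of the conjugacy on the parameter.

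\begin{prop}\label{prop:av}
There are constants $\eta_0>0$ and $N_0$ with the following property. Let $N\ge N_0$ and $M=N^{1-\kappa}$. Let $\cB$ be a real trigonometric polynomial, put $X_\omega=\omega\cdot\partial_\varphi+\cB\partial_x$, and let $\cG\subset\mathcal D$ be a Borel set. Suppose that $\rho$ and $h$ are Borel functions of $\varpi\in\cG$ such that
\[
|\rho-1|\le\eta_0,\qquad|\partial h|_{1/M}\le\eta_0,\qquad K_h\text{ straightens }X_{\rho\varpi}\text{ with speed }\rho .
\]
Let $f$ be real and independent of $\varpi$, with $\|f\|_0=1$ and Fourier support in $N/2\le|k|\le N$. Then $F=K_h^*f$ satisfies
\begin{equation}\label{eq:tails}
|\hat F_k|\le Ce^{-N^\kappa/16}\ \text{ if }|k|\le N/8,\qquad|\hat F_k|\le CN^{n/2}e^{-|k|/(2M)}\ \text{ if }|k|\ge4N,
\end{equation}
and, for every $\Lambda>0$,
\begin{equation}\label{eq:weak}
\Big|\Big\{\varpi\in\cG:\ \sum_{N/8<|k|<4N}\frac{|\hat F_k|^2}{|\xi\cdot k|}>\Lambda\Big\}\Big|\le\frac{CN^{-1+2\kappa}}{\Lambda}.
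\end{equation}
\end{prop}

\begin{proof}
We have $|f|_r\le CN^{n/2}e^{rN}$. Hence $|F|_{1/M}\le CN^{n/2}e^{2N/M}$, which gives the second bound in \eqref{eq:tails}. For the first, let $K_\beta=K_h^{-1}$ and write
\[
\hat F_k=\langle fG\rangle,\qquad G=(1+\partial_x\beta)^2e^{-ik\cdot K_\beta}.
\]
By \eqref{eq:inv}, $|G|_r\le4e^{2r|k|}$ for $r=1/(4M)$. Only the modes of $G$ of order at least $N/2$ contribute. So \eqref{eq:pars} gives $|\hat F_k|\le Ce^{r(2|k|-N/2)}$, as required.

We turn to \eqref{eq:weak}. By Lemma \ref{lem:lip}, if $\eta_0$ is small, $\varpi\mapsto\omega=\rho\varpi$ is a bi-Lipschitz map of $\cG$ onto a bounded set $\Gamma$, with uniform constants. For any $\omega\in\R^\nu$, write the flow of $X_\omega$ as $\Phi^t_\omega(\theta)=(\varphi+\omega t,x_t)$ and set
\[
J_t=\partial_xx_t,\qquad\cP^t_\omega f=(f\circ\Phi^t_\omega)/J_t .
\]
The operators $\cP^t_\omega$ form a group in $t$.

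\smallskip\noindent
\emph{Step 1: the flow near $\Gamma$.} We claim that there is $c_0>0$ with the following property. For $T\ge1/M$, $\omega_0\in\Gamma$ and real $\theta$, the functions $x_t$ and $J_t$ are holomorphic in $(\omega,t)$ on the complex domain
\[
|\omega-\omega_0|<\frac{2c_0}{MT},\qquad|t|<2T,\qquad|\operatorname{Im}t|<\frac{c_0}M,
\]
and on this domain
\begin{equation}\label{eq:flow}
J_t=1+O(\eta_0),\qquad\partial_tx_t=1+O(\eta_0),\qquad\partial_\omega x_t=O(\eta_0|t|).
\end{equation}
To see this, let $h,\rho$ correspond to $\omega_0$ and substitute $x_t=y_t+h(\varphi+\omega t,y_t)$. The equation becomes
\[
\dot y_t=\rho-\frac{(\omega-\omega_0)\cdot\partial_\varphi h}{1+\partial_xh}(\varphi+\omega t,y_t).
\]
Allow $|\omega-\omega_0|<4c_0/(MT)$ and $|\operatorname{Im}y_0|<1/(4M)$, and integrate along the segment from $0$ to $t$. While the orbit stays in $\T_{1/M}$,
\[
|y_t-y_0-\rho t|\le2\eta_0|\omega-\omega_0||t|\le16c_0\eta_0/M .
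\]
For small $c_0$ it therefore never leaves $\T_{1/M}$. Cauchy's estimates give $\partial_{y_0}y_t=1+O(\eta_0)$ and $\partial_\omega y_t=O(\eta_0|t|)$ on the stated domain. The equation itself gives $\dot y_t=1+O(\eta_0)$. These bounds imply \eqref{eq:flow}.

\smallskip\noindent
\emph{Step 2: square root cancellation along the flow.} Let $L=\lfloor N^{\kappa/2}\rfloor$ and $T_q=L^q/M$. Let $Q$ and $P$ be the least integers with $T_Q\ge N^{3n+1}$ and $L^{2P}\ge N^{10n}$. Both are bounded in terms of $\nu$ and $\kappa$, and $T_Q\le N^{3n+2}$. Fix $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $\int\phi=1$, and put
\[
\phi_q(t)=\sum_{0\le a<L^q}\phi(Mt-a),\qquad S_q(\omega)=\int\phi_q(t)\,\cP^t_\omega f\,dt .
\]
Then $\phi_q$ is supported in $[0,T_q]$, its integral is $T_q$, and
\begin{equation}\label{eq:rec}
S_{q+1}=\sum_{0\le a<L}\cP_\omega^{aT_q}S_q .
\end{equation}
Let $r_q=c_0/(MT_{q+1})$. Choose $0\le\chi_q\le1$ equal to $1$ on the $r_q/2$-neighbourhood of $\Gamma$, supported in its $r_q$-neighbourhood, and with derivatives of order $p$ bounded by $C_pr_q^{-p}$. Then $\chi_{q+1}\le\chi_q$. We claim that
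\begin{equation}\label{eq:Iq}
I_q:=\int\chi_q\|S_q\|_0^2\,d\omega\le CT_q/M,\qquad0\le q\le Q .
\end{equation}
By Step 1, $\cP^t_\omega$ is uniformly bounded on $L^2$ for $\omega\in\operatorname{supp}\chi_q$ and $|t|\le T_{q+1}$. This proves \eqref{eq:Iq} for $q=0$.

For the induction, expand $\int\chi_q\|S_{q+1}\|_0^2\,d\omega$ using \eqref{eq:rec}. The pairs $(a,a')$ with $|a-a'|\le1$ contribute at most $CLI_q$. A change of variables gives
\[
\big\langle\cP_\omega^{t+t'}f\cdot\cP_\omega^{t'}f\big\rangle=\big\langle f\,(f\circ\Phi_\omega^t)\,J_{-t'}^3J_t^{-1}\big\rangle .
\]
Hence a pair with $a\ge a'+2$ contributes
\begin{equation}\label{eq:cross}
\iint\phi_q(t'-a'T_q)f(\theta)\Big(\iint\chi_q(\omega)\,\phi_q(t+t'-aT_q)\,\frac{J_{-t'}^3}{J_t}\,f(\Phi^t_\omega\theta)\,d\omega\,dt\Big)d\theta\,dt' .
\end{equation}
Here $0\le t'\le T_{q+1}$ and $T_q\le t\le T_{q+1}$, and each of $t,t'$ ranges over an interval of length $T_q$.

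Fix $\theta$ and $t'$. In the inner integral use the variable $z=(\omega t,t)\in\R^n$, so that $d\omega\,dt=t^{-\nu}dz$, and put $\Theta(z)=\Phi^t_\omega(\theta)$. Note that $r_qT_q=c_0/(LM)$. By Step 1 with $T=T_{q+1}$, the functions $\Theta$ and $J_{-t'}^3/J_t$ are holomorphic on a polydisc of radius $c/(LM)$ about each point of the support. On these polydiscs, \eqref{eq:flow} shows that $J_{-t'}^3/J_t$ is bounded and that $D\Theta=\mathrm{Id}+O(\eta_0)$. Consequently, the $z$-derivatives of order $p$ of $(D\Theta)^{-1}$ are $O((LM)^p)$. Those of the full amplitude, including the cut-offs and the factor $t^{-\nu}$, are $O(t^{-\nu}(LM)^p)$.

Write $f=\Delta^P\tilde f$, where $\|\tilde f\|_0\le CN^{-2P}$. Convert the derivatives of $\tilde f$ into $z$-derivatives by means of $(D\Theta)^{-1}$, and integrate by parts $2P$ times. The inner integral is then bounded by $C(LM)^{2P}\iint|\tilde f(\Phi^t_\omega\theta)|\,d\omega\,dt$, over the same support. By the Cauchy--Schwarz inequality in $\theta$, the modulus of \eqref{eq:cross} is at most
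\[
CT_q^2(LM/N)^{2P}\le CT_q^2L^{-2P}.
\]
Therefore $I_{q+1}\le CLI_q+CL^{2-2P}T_q^2\le CLI_q+CT_q/M$. Since $Q$ is bounded, \eqref{eq:Iq} follows.

\smallskip\noindent
\emph{Step 3: divisors larger than $1/(2T_Q)$.} Let $\varpi\in\cG$ and $\omega=\rho\varpi$. Then $K_h^*\cP^t_\omega f=F(\cdot+t\rho\xi)$. So the $k$-th Fourier coefficient of $K_h^*S_q$ is $\hat F_k\int\phi_q(t)e^{it\rho\xi\cdot k}dt$. If $|\xi\cdot k|\le1/(2T_q)$, this integral has real part at least $T_q/2$. Hence
\begin{equation}\label{eq:Wq}
W_q(\varpi):=\sum_{|\xi\cdot k|\le1/(2T_q)}|\hat F_k|^2\le CT_q^{-2}\|S_q(\omega)\|_0^2 .
\end{equation}
From now on let $T=T_Q$. Split the sum in \eqref{eq:weak} as $\Sigma'+\Sigma''$, where $\Sigma'$ contains the terms with $|\xi\cdot k|>1/(2T)$. Then $\Sigma'\le CT_0+2\sum_{q<Q}T_{q+1}W_q$. By \eqref{eq:Iq} and \eqref{eq:Wq}, $\int_\cG\Sigma'\,d\varpi\le CL/M$. Thus $|\{\Sigma'>\Lambda/2\}|\le CL/(M\Lambda)$.

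\smallskip\noindent
\emph{Step 4: the remaining divisors.} Tile $\R^\nu$ by cubes $\Box$ of side $\ell=1/(LNT)$. For the cubes that meet $\cG$, let $W_\Box=\sup_{\Box\cap\cG}W_Q\le C$. We first show that
\begin{equation}\label{eq:Wbox}
\sum_\Box\ell^\nu W_\Box\le\frac C{MT}.
\end{equation}
Let $\omega\in\Gamma$. For complex $\omega'$ with $|\omega'-\omega|<c_0/(NT)$ and $0\le t\le T$, \eqref{eq:flow} gives $|\operatorname{Im}\Phi^t_{\omega'}|\le C/N$. So $S_Q$ is holomorphic on this ball, with $\|S_Q\|_0\le CTN^{n/2}$. On the real ball $B(\omega,\ell)$, it therefore differs from its Taylor polynomial of degree $P-1$ by at most $CL^{-P}TN^{n/2}\le C$. Since all norms on polynomials of bounded degree are equivalent,
\[
\|S_Q(\omega)\|_0^2\le C\ell^{-\nu}\int_{B(\omega,\ell)}\|S_Q\|_0^2\,d\omega'+C .
\]
We have $\chi_Q=1$ on $B(\omega,\ell)$. If one point of $\cG$ is chosen in each cube, the corresponding balls have bounded overlap, because $\varpi\mapsto\omega$ is bi-Lipschitz. Thus \eqref{eq:Wq} gives $\sum\ell^\nu W_\Box\le CT^{-2}(I_Q+1)$, and \eqref{eq:Wbox} follows.

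Consider the hyperplanes $\Pi_k=\{\varpi:k'\cdot\varpi+k_n=0\}$ with $|k|<4N$ and $k'\ne0$. Every $k$ occurring in $\Sigma''$ has $|k'|\ge cN$, so $|\xi\cdot k|\ge cN\operatorname{dist}(\varpi,\Pi_k)$. Suppose that $\varpi\in\Box\cap\cG$ and $\Sigma''>\Lambda/2$. For the $k$ with the smallest divisor in $\Sigma''$, we then have
\[
\operatorname{dist}(\varpi,\Pi_k)\le C\min\Big(\frac1{NT},\frac{W_\Box}{N\Lambda}\Big).
\]
Let $n_\Box\le CN^n$ be the number of distinct hyperplanes within distance $C/(NT)$ of $\Box$. It follows that
\[
|\{\Sigma''>\Lambda/2\}|\le\frac C{N\Lambda}\sum_\Box n_\Box\,\ell^{\nu-1}W_\Box=\frac{CLT}\Lambda\sum_\Box n_\Box\,\ell^\nu W_\Box .
\]
By \eqref{eq:Wbox}, the cubes with $n_\Box\le1$ contribute at most $CL/(M\Lambda)$.

Two distinct hyperplanes $\Pi_k$ are either parallel at distance at least $cN^{-2}$, or meet at an angle at least $cN^{-2}$. So the cubes close to both have total volume at most $CT^{-2}$. Hence the cubes with $n_\Box\ge2$ have total volume at most $CN^{2n}T^{-2}$. They contribute at most $CLN^{3n}/(T\Lambda)\le CL/(M\Lambda)$. Since $L/M\le N^{-1+2\kappa}$, Steps 3 and 4 prove \eqref{eq:weak}.
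\end{proof}

\subsection{Induction on the dyadic blocks}

\begin{prop}\label{prop:straight}
Assume \eqref{eq:small} with $\eta_\star$ small enough. There is a Borel set $\Gamma$ with $|\cO_0\setminus\Gamma|\le C\gamma$ such that the following holds for every $\omega\in\Gamma$. Equation \eqref{eq:beta} with $\cB=\cA$ has a smooth solution $(\beta,\rho)$, the components of $(\omega,\rho)$ are rationally independent, and
\[
\|\beta\|_{C^s}\lesssim_s\gamma^{-1}\|\cA-1\|_{s+\mu}\qquad\text{for all integers }s\ge1 .
\]
\end{prop}

\begin{proof}
Let $f_0$ be the Fourier projection of $\cA-1$ to $|k|\le1$ and, for $j\ge1$, let $f_j$ be its projection to $2^{j-1}<|k|\le2^j$. Put
\[
\cA_j=1+\sum_{l\le j}f_l,\qquad\sigma_j=2^{-j},\qquad\varepsilon_j=\gamma^{-1}2^{j(n/2+2\kappa)}\|f_j\|_0 .
\]
By \eqref{eq:small}, \eqref{eq:kappa} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:blocks}
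\varepsilon_j\le C\delta\,2^{-(2\nu+4)\kappa j},\qquad|f_j|_{2\sigma_j}\le C2^{jn/2}\|f_j\|_0,\qquad|\cA_j-1|_{2\sigma_j}\le C\delta .
\end{equation}
Set $\cG_{-1}=\mathcal D$, $\cA_{-1}=\lambda_{-1}=1$ and $H_{-1}=\mathrm{Id}$. We construct decreasing Borel sets $\cG_j$ with $|\cG_{j-1}\setminus\cG_j|\le C\gamma2^{-\kappa j}$. For $\varpi\in\cG_j$, we construct $\lambda_j\in\R$ and $H_j=H_{j-1}\circ K_{h_j}$ such that $H_j$ straightens $\varpi\cdot\partial_\varphi+\lambda_j\cA_j\partial_x$ with speed $1$, and
\begin{equation}\label{eq:ind}
|\lambda_j-\lambda_{j-1}|+[h_j]^+_{\sigma_j,3\sigma_j/4}+\sigma_j^{-1}|h_j|_{\sigma_j/2}+|\partial h_j|_{\sigma_j/2}\le C_2\varepsilon_j .
\end{equation}
These objects come from the iteration in Proposition \ref{prop:kam}, so they are Borel in $\varpi$. The constant $C_2$ is fixed first, and then $\eta_\star$ is chosen so that $C_2\eta_\star$ is small. In the induction, the constants $C$ do not depend on $C_2$.

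Write $H_j=K_{\bar h_j}$. Since $K_{h_j}(\T_{\sigma_j/2})\subset\T_{\sigma_{j-1}/2}$, the chain rule and the bounds \eqref{eq:ind} up to index $j$ give
\begin{equation}\label{eq:C1}
|\lambda_j-1|+|\partial\bar h_j|_{\sigma_j/2}\le CC_2\delta .
\end{equation}

\smallskip\noindent
\emph{The inductive step.} Suppose that the construction has been carried out up to $j-1$. The map $H_{j-1}$ pulls $\varpi\cdot\partial_\varphi+(\lambda_{j-1}+\zeta)\cA_j\partial_x$ back to
\[
\xi\cdot\partial+\big(\lambda_{j-1}H_{j-1}^*f_j+\zeta b\big)\partial_x,\qquad b=H_{j-1}^*\cA_j .
\]
By \eqref{eq:blocks} and \eqref{eq:C1}, $|b-1|_{\sigma_j}\le\frac14$. Proposition \ref{prop:kam} thus completes the step, and determines $C_2$, once we have found $\cG_j$ on which
\begin{equation}\label{eq:goal}
[H_{j-1}^*f_j]^-_{\sigma_j,\sigma_j}\le C\varepsilon_j .
\end{equation}
Let $j_0$ be a large constant. If $j<j_0$ or $f_j=0$, then \eqref{eq:goal} follows from \eqref{eq:crude} and \eqref{eq:blocks}, and we take $\cG_j=\cG_{j-1}$.

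Otherwise, let $N=2^j$, $i=\lfloor(1-\kappa)j\rfloor-1$ and $F=H_i^*f_j$. Then $\sigma_i/2\ge N^{\kappa-1}$. By \eqref{eq:C1}, Proposition \ref{prop:av} applies with $\cG=\cG_i$, $\cB=\cA_i$, $\rho=1/\lambda_i$, $h=\bar h_i$ and $f=f_j/\|f_j\|_0$. Define
\[
\cG_j=\Big\{\varpi\in\cG_{j-1}:\ \sum_{N/8<|k|<4N}\frac{|\hat F_k|^2}{|\xi\cdot k|}\le\gamma^{-1}N^{-1+3\kappa}\|f_j\|_0^2\Big\}.
\]
By \eqref{eq:weak}, $|\cG_{j-1}\setminus\cG_j|\le C\gamma N^{-\kappa}$. For $\varpi\in\cG_j$, the modes $N/8<|k|<4N$ contribute to $[F]^-_{\sigma_j,3\sigma_j/2}$ at most
\[
C\gamma^{-1}N^{1+\iota/2}N^{(-1+3\kappa)/2}\|f_j\|_0=C\varepsilon_j .
\]
By \eqref{eq:crude} and \eqref{eq:tails}, the other modes contribute at most $C\gamma^{-1}\|f_j\|_0$. Hence $[F]^-_{\sigma_j,3\sigma_j/2}\le C\varepsilon_j$.

Now $H_{j-1}^*f_j=K_{h_{j-1}}^*\cdots K_{h_{i+1}}^*F$. We apply Lemma \ref{lem:comp} at scale $\sigma_j$ to each $h_l$, $i<l<j$, with $d=\sigma_j/(2j)$. All widths involved lie between $\sigma_j$ and $3\sigma_j/2\le3\sigma_l/4$. We have $\sigma_l/\sigma_j\le2^{\kappa j+1}$, $l\ge j/2-1$ and $1+\iota/2\le\nu+1$. So, by \eqref{eq:scale}, \eqref{eq:blocks} and \eqref{eq:ind}, the parameters $\vartheta_l$ in the lemma satisfy
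\[
\sum_{i<l<j}\vartheta_l\le CC_2\delta\,j\,(j2^{\kappa j})^{\nu+1}2^{-(\nu+2)\kappa j}\le CC_2\delta\le\tfrac12 .
\]
The norm is therefore multiplied by at most $\prod_l(1+2\vartheta_l)^2\le e^2$. This proves \eqref{eq:goal}.

\smallskip\noindent
\emph{Convergence.} Let $\cG_\infty=\bigcap_j\cG_j$, so that $|\mathbb B\setminus\cG_\infty|\le C\gamma$. For $\varpi\in\cG_\infty$, write $H_j^{-1}=K_{\beta_j}$. Then $\beta_{j-1}-\beta_j=h_j\circ H_j^{-1}$, so \eqref{eq:inv} and \eqref{eq:ind} give $|\beta_j-\beta_{j-1}|_{\sigma_j/8}\le C_2\sigma_j\varepsilon_j$. By Cauchy's estimates,
\[
\sum_{j\ge0}\|\beta_j-\beta_{j-1}\|_{C^s}\lesssim_s\gamma^{-1}\sum_{j\ge0}2^{j(s-1+n/2+2\kappa)}\|f_j\|_0\lesssim_s\gamma^{-1}\|\cA-1\|_{s-1+s_1}.
\]
Thus $\beta_j\to\beta$ in $C^\infty$ and $\lambda_j\to\lambda$. The limit solves \eqref{eq:beta} with $\cB=\cA$, $\rho=1/\lambda$ and $\omega=\rho\varpi$. In particular, $(\omega,\rho)=\rho\xi$ has rationally independent components.

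Let $\Gamma$ be the set of these $\omega$. By Lemma \ref{lem:lip}, $\rho$ is a Lipschitz function of $\varpi\in\cG_\infty$, and $\varpi\mapsto\omega$ is bi-Lipschitz. So $\Gamma$ is a Borel set. Extend $\rho$ to a Lipschitz function $\mathbb B\to[\frac12,2]$ with the same Lipschitz constant. By the intermediate value theorem on each radius, the image of $\mathbb B$ under $\varpi\mapsto\rho(\varpi)\varpi$ contains $\frac12\mathbb B\supset\cO_0$. Hence $\cO_0\setminus\Gamma$ lies in a Lipschitz image of $\mathbb B\setminus\cG_\infty$, and its measure is at most $C\gamma$.
\end{proof}

\section{Null coordinates and the wave equation}\label{se:null}

\subsection{Proof of Theorem \ref{th:main}}
Apply Proposition \ref{prop:straight} to $\cA$ and to $\cA(\varphi,-x)$. Let $\cO_\infty$ be the intersection of $\cO_0$ with the two resulting sets. Denote the solutions, normalized to have zero mean, by $(\beta_+,\rho_+)$ and $(\beta_-,\rho_-)$. Then
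\[
\cU=-\beta_+,\qquad\cV(\varphi,x)=-\beta_-(\varphi,-x)
\]
solve \eqref{eq:U}--\eqref{eq:V} and satisfy \eqref{es:UV}. Evaluating \eqref{eq:beta} at a critical point of $\beta_\pm$ gives $|\rho_\pm-1|\le\|\cA-1\|_{L^\infty}\lesssim\gamma\delta$. Lemma \ref{lem:lip} gives $\operatorname{Lip}\rho_\pm\lesssim\delta$ on $\cO_\infty$. We extend $\rho_\pm$ to $\cO_0$ with the same bounds.

The map $\mathcal C_\omega$ is within $O(\delta)$ of the identity in $C^1$, so it is a diffeomorphism. By its definition, $u=\rho_+\tau-R$ and $v=\rho_-\tau+R$. Since $du=\partial_xu\,(dx-A\,dt)$ and $dv=\partial_xv\,(dx+A\,dt)$, we obtain
\[
g=-\mathcal F(\omega t,x)\,du\,dv,\qquad\mathcal F=\frac1{\cA(1-\partial_x\cU)(1+\partial_x\cV)} .
\]
This is \eqref{eq:newmetric}. Next, $(\omega\tau,R)=\Psi(\omega t,x)$, where
\[
\Psi(\varphi,x)=\Big(\varphi+\omega\frac{\cU+\cV}{\rho_++\rho_-},\ x+\frac{\rho_+\cV-\rho_-\cU}{\rho_++\rho_-}\Big).
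\]
Hence $\widetilde{\mathcal H}=\mathcal H\circ\Psi^{-1}$, and tameness follows from Lemma \ref{lem:diff} and \eqref{es:UV}.

Put $a_s=\gamma^{-1}\|\cA-1\|_{s+s_1}$. The functions $\cA-1$, $\partial_x\cU$ and $\partial_x\cV$ are $O(\delta)$ in $C^0$ and $O(a_s)$ in $C^s$. The chain rule and interpolation give $\|\mathcal F-1\|_{C^s}\lesssim_sa_s$. Since $\mathfrak O^2=\mathcal F\circ\Psi^{-1}$, Lemma \ref{lem:diff} yields $\|\mathfrak O^2-1\|_s\lesssim_sa_s+a_{s-1}a_1$. By interpolation, $a_{s-1}a_1\le a_0a_s\le a_s$.

Finally, suppose that $\cA$ is even in $x$, respectively in $\varphi$. Then $\cU(\varphi,-x)$, respectively $-\cU(-\varphi,x)$, solves \eqref{eq:V} with $\rho_+$ in place of $\rho_-$. Its difference with $\cV$ is bounded and has constant derivative $\rho_--\rho_+$ along $\omega\cdot\partial_\varphi-\cA\partial_x$. So $\rho_+=\rho_-$. The flow of this field is conjugate to a minimal linear flow, so the difference is constant. It has zero mean and hence vanishes. Thus $U+V$ is even and $V-U$ is odd in $x$ in the first case, while $U+V$ is odd and $V-U$ is even in $t$ in the second. \qed

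\subsection{Proof of Corollary \ref{cor:wave}}
The first claim follows from \eqref{eq:newmetric} and the chain rule, since composition with $\mathcal C_\omega^{-1}$ preserves smooth quasi-periodic functions.

If $\square_g\psi=0$, then $p_\pm=\partial_x\psi\mp A^{-1}\partial_t\psi$ satisfy $\partial_tp_\pm\pm\partial_x(Ap_\pm)=0$. The functions $\partial_xu$ and $\partial_xv$ satisfy the same two equations and do not vanish. Therefore $p_+=F_+(u)\,\partial_xu$ and $p_-=F_-(v)\,\partial_xv$ for some $2\pi$-periodic functions $F_\pm$. These expressions are quasi-periodic in $t$, and $\int p_\pm^2\,dx=(1+O(\delta))\int F_\pm^2$ for all $t$. \qed

\section{Optimality: proof of Theorem \ref{th:sharp}}\label{se:sharp}
\noindent
Let $\omega$ be admissible, and put $\beta=-\cU$ and $w=1+\partial_x\beta>0$. Let $\Phi^t_\omega$ be the flow of $\omega\cdot\partial_\varphi+\cA\partial_x$ and $J_t$ its Jacobian. Along the flow, $x+\beta$ grows at the constant rate $\rho_+$. Differentiating in $x$, we find
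\begin{equation}\label{eq:w}
(w\circ\Phi^t_\omega)\,J_t=w .
\end{equation}
So $w\,d\theta$ is an invariant probability measure. The sets of frequencies considered below are projections of Borel subsets of separable Banach spaces, hence Lebesgue measurable.

\subsection{The threshold}
We show that $\|w\|_0$ is rarely large, and then construct $\cA$ for which it must be large. The first lemma is modelled on the inequality of Deift and Simon \cite{DS} for the rotation number.

\begin{lemma}\label{lem:DS}
There is $\eta>0$, depending only on $\epsilon$ and $\cO_0$, with the following property. If $\frac12\le\cA\le2$, then the set of admissible $\omega\in\cO_0$ for which $\|w\|_0^2\ge1/(4\eta)$ has measure at most $\epsilon/2$.
\end{lemma}

\begin{proof}
Choose $\lambda_1$ such that the ball of radius $1/\lambda_1$ has measure at most $\epsilon/4$. Fix a unit vector $e$, and let $E$ be the set of $\lambda\in(0,\lambda_1]$ for which $\omega=e/\lambda$ belongs to the set in question. Choose a solution for each $\lambda\in E$. Then
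\[
e\cdot\partial_\varphi\beta_\lambda+\lambda\cA w_\lambda=\varrho(\lambda):=\lambda\rho_+\in[0,2\lambda_1].
\]
Multiply by $w_{\lambda'}$ and take the mean. By Parseval's identity, $\langle(e\cdot\partial_\varphi\beta_\lambda)\,\partial_x\beta_{\lambda'}\rangle$ is symmetric in $\lambda,\lambda'$. Hence
\[
\varrho(\lambda)-\varrho(\lambda')=(\lambda-\lambda')\langle\cA w_\lambda w_{\lambda'}\rangle .
\]
In particular, $\varrho$ extends to a nondecreasing function $[0,\lambda_1]\to[0,2\lambda_1]$. The subset $\{(\lambda,w_\lambda)\}$ of the separable space $\R\times L^2$ has at most countably many isolated points. So $d\varrho/d\lambda=\langle\cA w_\lambda^2\rangle\ge1/(8\eta)$ almost everywhere on $E$, and $|E|\le16\lambda_1\eta$. We conclude by integrating in polar coordinates and taking $\eta$ small.
\end{proof}

\noindent
The next construction is random. It uses the classical idea that an orbit in a weak random field keeps meeting fresh randomness, as in Kesten and Papanicolaou \cite{KP}.

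\begin{lemma}\label{lem:random}
Let $0\le s<n/2$ and $\epsilon,\eta>0$. There are $t_*>0$ and a smooth $\cA$, with $\frac12\le\cA\le2$ and $\|\cA-1\|_{C^s}+\|\cA-1\|_s\le\epsilon$, such that $|\{\theta:J_{t_*}(\theta)>\eta\}|\le\eta$ for all $\omega\in\cO_0$ outside a set of measure at most $\epsilon/2$.
\end{lemma}

\begin{proof}
Fix $s'\in(s,n/2)$. Let $N$ be a large integer and put
\[
a=N^{-s'},\qquad T=a^{-2}\sqrt{\log N},\qquad t_*=T/N .
\]
Take a Gaussian white noise on $\R/2\pi N\Z$, and let $Z(x)$ be its integral over $[x,x+1]$. Put $G=\phi*\operatorname{sign}Z$, where $\phi\in C_c^\infty(0,1)$ and $\int\phi=1$. The process $G$ is centred and stationary. It is bounded, as is each of its derivatives, by a deterministic constant independent of $N$. Its restrictions to sets at mutual distance greater than $2$ are independent.

Let $\chi\in C_c^\infty((0,2\pi)^\nu)$ be equal to $1$ on a closed cube $\mathcal Q$ with nonempty interior. With independent copies $G_m$ of $G$, define
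\[
\cA(\varphi,x)=1+a\sum_{m\in(\Z/N\Z)^\nu}\chi(N\varphi-2\pi m)\,G_m(Nx).
\]
For every realization, the $C^s$ and $H^s$ norms of $\cA-1$ are $O(N^{s-s'})$, and $|\cA-1|\le Ca$.

We show that, for almost every $\omega$ and uniformly in $\theta$,
\begin{equation}\label{eq:prob}
\mathbb P\big(J_{t_*}(\theta)>\eta\big)\to0\qquad\text{as }N\to\infty .
\end{equation}
Fubini's theorem, dominated convergence and Markov's inequality then give a suitable realization.

Choose $b>1/\nu$ with $(2s'-1)b<1$, which is possible because $2s'-1<\nu$. Almost every $\omega$ has rationally independent components and satisfies $\operatorname{dist}(q\omega,\Z^\nu)\ge c|q|^{-b}$ for all integers $q\ne0$. Fix such an $\omega$; constants may now depend on it. Rescale $t,\varphi,x$ by $N$, which does not change the Jacobian.

The line $\varphi+\omega t$, $0\le t\le T$, crosses the cells $2\pi m+[0,2\pi)^\nu$ during consecutive time intervals $I_1,I_2,\dots$. There are at most $CT$ of them, and each has length at most $C$. Let $m_i\in(\Z/N\Z)^\nu$ be the label of the $i$-th cell, and let $D_i=x+I_i+[-\log N,\log N]$.

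\smallskip\noindent
\emph{Independence.} Suppose that $i\ne i'$, that $m_i=m_{i'}$, and that $D_i,D_{i'}$ are within distance $2$ modulo $2\pi N$. The time $t$ between the two crossings then satisfies
\[
\omega t=2\pi Nl+O(1),\qquad t=2\pi Nq+O(\log N),\qquad l\in\Z^\nu\setminus\{0\},\quad q\in\Z .
\]
Hence $0<|q|\le CN^{2s'-1}\sqrt{\log N}$ and $|q\omega-l|\le CN^{-1}\log N$. For large $N$ this contradicts the choice of $\omega$. So the restrictions $G_{m_i}|_{D_i}$ are independent.

Consider the event that $|x_t-x-t|<\log N$ on $[0,T]$ and that the final Jacobian is at most $\eta$. It depends only on these restrictions. Its probability is therefore unchanged if a fresh copy of $G$ is used at every crossing. We work in this model from now on.

\smallskip\noindent
\emph{Displacement.} The $i$-th crossing is a random diffeomorphism $y\mapsto y+|I_i|+\Delta_i(y)$, where the $\Delta_i$ are independent stationary processes. With $t_i=\inf I_i$, we have in $C^1$
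\[
\Delta_i(y)=a\int_{I_i}\chi(\varphi+\omega t-2\pi m_i)\,G(y+t-t_i)\,dt+O(a^2).
\]
By stationarity, the values of $(\Delta_i,\Delta_i')$ at the successive entry points are independent, and each has the law of $(\Delta_i(0),\Delta_i'(0))$. Moreover, $\Delta_i=O(a)$ and $\E\Delta_i=O(a^2)$. So the partial sums of the displacements have mean and variance $O(a^2T)=O(\sqrt{\log N})$. By Kolmogorov's inequality, $|x_t-x-t|<\log N$ on $[0,T]$ with probability tending to $1$.

\smallskip\noindent
\emph{Jacobian.} The Jacobian is the product of the independent factors $Y_i=1+\Delta_i'$. Stationarity gives $\E Y_i=1$, so
\[
\E Y_i^{1/2}=1-\tfrac12\E\big(Y_i^{1/2}-1\big)^2\le1 .
\]
Suppose that the $i$-th crossing is complete and passes through a point $2\pi m_i+z$ with $z\in\mathcal Q$. Then
\[
\E Y_i^{1/2}=1-\tfrac18a^2\,\mathsf v(z)+O(a^3),\qquad\mathsf v(z)=\E\Big(\int\chi(z+\omega t)\,G'(t)\,dt\Big)^2 .
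\]
For large $N$, the function $\mathsf v$ is continuous and independent of $N$. It is a positive multiple of
\[
\int_\R|\hat\chi_z(\zeta)|^2\,\zeta^2\,|\hat\phi(\zeta)|^2\,\hat{\mathsf r}(\zeta)\,d\zeta ,
\]
where $\chi_z(t)=\chi(z+\omega t)$ and $\mathsf r$ is the covariance of $\operatorname{sign}Z$. The functions $\chi_z,\phi,\mathsf r$ are nonzero and compactly supported, so their Fourier transforms have only isolated zeros. Also $\hat{\mathsf r}\ge0$. Hence $\min_{\mathcal Q}\mathsf v>0$.

The linear flow with frequency $\omega$ on $\T^\nu$ is minimal, so at least $cT$ crossings are of this kind. Therefore
\[
\E\prod_iY_i^{1/2}\le e^{-ca^2T}=e^{-c\sqrt{\log N}}\to0 ,
\]
and \eqref{eq:prob} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(1)]
Take $\eta$ from Lemma \ref{lem:DS} and $\cA$ from Lemma \ref{lem:random}. Let $\omega\in\cO_0$ be admissible and outside the exceptional set of Lemma \ref{lem:random}. Put $D=\{J_{t_*}\le\eta\}$. Both $\T^n\setminus D$ and $\Phi^{t_*}_\omega(D)$ have measure at most $\eta$. By \eqref{eq:w},
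\[
1=\int_{\T^n\setminus D}w+\int_{\Phi^{t_*}_\omega(D)}w\le2\sqrt\eta\,\|w\|_0 .
\]
So $\omega$ belongs to the set of Lemma \ref{lem:DS}.
\end{proof}

\subsection{The loss of derivatives and the measure bound}

\begin{proof}[Proof of Theorem \ref{th:sharp}(2)]
We may assume that $\mu'\ge-1$. Let $p=\sum_{0<|k|\le N}e^{ik\cdot\theta}$, so that $\|p\|_{s+\mu'}\le CN^{s+\mu'+n/2}$. For large $N$, Dirichlet's theorem gives, for each $\omega\in\cO_0$, some $k$ with
\[
0<|k|\le N,\qquad|(\omega,1)\cdot k|\le CN^{-\nu}.
\]
The set of $\omega$ for which this inequality has a solution with $0<|k|\le\eta N$ has measure at most $C\eta^\nu$. Fix $\eta$ so that this is at most $\epsilon$, and let $\omega$ lie outside this set.

Suppose that $\beta=-\cU$ satisfies the stated bound. Equation \eqref{eq:U} reads
\[
(\omega,1)\cdot\partial\beta=\rho_+-1-ap-ap\,\partial_x\beta .
\]
For fixed $N$, the last term is $O(a^2)$ in $L^2$, uniformly in $\omega$. So $|(\omega,1)\cdot k|\,|\hat\beta_k|\ge a/2$ for small $a$. Hence
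\[
ca(\eta N)^sN^\nu\le\|\beta\|_s\le CC_0\,aN^{s+\mu'+n/2}.
\]
Since $\mu'+n/2<\nu$, this is impossible if $N$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(3)]
Along the flow, $y=x-\varphi_1$ solves $\dot y=1-\omega_1+a\cos y$. If $|\omega_1-1|<a$, this equation has a hyperbolic attracting equilibrium, and $J_t\to0$ on the corresponding orbits. This contradicts \eqref{eq:w}, because $w$ is continuous and positive.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} T.~Alazard and C.~Shao, \emph{Paracomposition operators and paradifferential reducibility}, arXiv:2410.17211.
\bibitem{BFPT} M.~Berti, R.~Feola, M.~Procesi and S.~Terracina, \emph{Reducibility of Klein-Gordon equations with maximal order perturbations}, arXiv:2402.11377.
\bibitem{Bou} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, II}, Geom. Funct. Anal. \textbf{3} (1993), 107--156 and 209--262.
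\bibitem{CS} A.~Chatzikaleas and J.~Smulevici, \emph{Null coordinates for quasi-periodic $(1+1)$-dimensional wave operators on the circle with applications to reducibility}, arXiv:2502.04826.
\bibitem{DS} P.~Deift and B.~Simon, \emph{Almost periodic Schr\"odinger operators III. The absolutely continuous spectrum in one dimension}, Comm. Math. Phys. \textbf{90} (1983), 389--411.
\bibitem{FGMP} R.~Feola, F.~Giuliani, R.~Montalto and M.~Procesi, \emph{Reducibility of first order linear operators on tori via Moser's theorem}, J. Funct. Anal. \textbf{276} (2019), 932--970.
\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.
\bibitem{KP} H.~Kesten and G.~C.~Papanicolaou, \emph{A limit theorem for turbulent diffusion}, Comm. Math. Phys. \textbf{65} (1979), 97--128.
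\bibitem{Moser} J.~Moser, \emph{A rapidly convergent iteration method and non-linear differential equations II}, Ann. Scuola Norm. Sup. Pisa \textbf{20} (1966), 499--535.
\bibitem{Pau} J.~Paulusch, \emph{Linearization of vector fields on the $n$-torus of class $C^n$ with Dini continuous highest derivatives}, arXiv:2611.36224.
\bibitem{Rus} H.~R\"ussmann, \emph{On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus}, Lecture Notes in Phys. \textbf{38}, Springer, 1975, 598--624.
\bibitem{Sal} D.~A.~Salamon, \emph{The Kolmogorov--Arnold--Moser theorem}, Math. Phys. Electron. J. \textbf{10} (2004), Paper 3.
\end{thebibliography}

\end{document}
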